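\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ec}{E_{c_0}}
\newcommand{\conj}{\approx}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Conjugacy on the Sierpi\'nski carpet]{Conjugacy on the Sierpi\'nski carpet is not classifiable by countable structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kulshreshtha and Panagiotopoulos that countable structures do not provide complete invariants for the conjugacy of homeomorphisms of the Sierpi\'nski carpet.
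\end{abstract}

\maketitle

\section{Introduction}

For a compact metrizable space $K$, write $\cH(K)$ for the group of homeomorphisms from $K$ onto itself. With the topology of uniform convergence, it is a Polish group. Two elements $\varphi,\psi$ of $\cH(K)$ are {\bf conjugate}, in symbols $\varphi\conj\psi$, if $\psi=\sigma\varphi\sigma^{-1}$ for some $\sigma\in\cH(K)$. One would like to decide conjugacy by attaching to each homeomorphism a countable structure, considered up to isomorphism. Whether this is possible depends on $K$:
\begin{enumerate}
\item it is possible when $K$ is zero-dimensional, by Stone duality;
\item it is possible when $K=[0,1]$, see \cite[Section 4.2]{Hjorth};
\item it is impossible when $K=[0,1]^2$, by a theorem of Hjorth \cite[Theorem 4.17]{Hjorth}.
\end{enumerate}

These statements have the following formal meaning. Given equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, a {\bf Borel reduction} of $(X,E)$ to $(Y,F)$ is a Borel map $f\colon X\to Y$ such that $x\,E\,x'$ is equivalent to $f(x)\,F\,f(x')$. One calls $(X,E)$ {\bf classifiable by countable structures} if it has a Borel reduction to the isomorphism relation of graphs with vertex set $\N$; see \cite{Gao,Hjorth}.

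Kulshreshtha and Panagiotopoulos showed that the behavior in (3) already occurs for a one-dimensional planar continuum, the Sierpi\'nski carpet $\cS$.

\begin{theorem}[\cite{KP}]\label{T:main}
$(\cH(\cS),\conj)$ is not classifiable by countable structures.
\end{theorem}

Their proof, the only earlier one we know, adapts Hjorth's argument for the square. A sequence is coded in a family of columns which accumulate to a line. Every column is filled with boxes carrying nontrivial dynamics, so a conjugacy has to shift entire columns and interpolate between neighboring ones. This calls for two constructions: a homeomorphism of a carpet with prescribed limits for all of its orbits \cite[Lemma 3.2]{KP}, and a special carpet in an infinite strip to which all integer shifts of the two sides extend with bounded distortion \cite[Lemma 3.3]{KP}.

The proof below needs neither construction and takes place in the standard carpet. We keep the columns from \cite{Hjorth,KP}, and the use of Whyburn's extension theorem from \cite{KP}, but we put nontrivial dynamics in \emph{just one} box of each column. A conjugacy then only has to carry one small box to a nearby one, and it can be the identity outside a small rectangle in each column. Such a map is continuous however badly it distorts these rectangles. To tell the boxes apart, we count the components of the set of moved points.

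Finally, we note that the coding scheme comes from work on the homeomorphism relation between compacta. Krupski and Vejnar \cite[Theorem 18]{KV} code a sequence in $[0,1]$ by a rim-finite compactum. They label its terms by simple $n$-ods of different orders, and they pin down a limit segment by further labels along a dense set. We borrow both ideas, with homeomorphisms of small support in place of the $n$-ods. Dud\'ak and Vejnar \cite{DV} prove a related anti-classification theorem for one-dimensional locally connected planar continua, by a construction which starts from carpets. In those papers the space varies with the sequence, whereas here the space is fixed and the map varies.

\section{Preliminaries}

Throughout, $\N=\{1,2,\dots\}$, and $\inter$ and $\partial$ are taken in the plane. The unit square is the only {\bf cell} of level $0$. Divide each cell of level $m$ into nine congruent closed squares. The central one is a {\bf hole}, and the other eight are cells of level $m+1$. The carpet $\cS$ is the unit square minus the interiors of all the holes. It is a locally connected continuum. The holes are pairwise disjoint and their union is dense in the unit square. For every cell $Q$, the set $\cS\cap Q$ is a scaled and translated copy of $\cS$.

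A {\bf stack} is a rectangle made of one or more cells of the same level, placed one on top of another. Its {\bf axis} is the vertical segment which joins its bottom to its top at one quarter of its width from the left.

For $\varphi\in\cH(\cS)$, let
\[
M(\varphi):=\{z\in\cS\colon \varphi(z)\neq z\}\quad\text{and}\quad \supp(\varphi):=\overline{M(\varphi)}.
\]
Both sets are $\varphi$-invariant, and $M(\sigma\varphi\sigma^{-1})=\sigma(M(\varphi))$ for all $\sigma\in\cH(\cS)$. Suppose that $\varphi_1,\varphi_2,\ldots\in\cH(\cS)$ have pairwise disjoint supports whose diameters tend to $0$. Their {\bf product} $\prod_n\varphi_n$ is the bijection which agrees with $\varphi_n$ on $\supp(\varphi_n)$, for each $n$, and fixes all other points. Its uniform distance from $\varphi_1\cdots\varphi_N$ is at most $\sup_{n>N}\diam(\supp(\varphi_n))$. It is therefore continuous, and so it belongs to $\cH(\cS)$.

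We rely on two known results, both of which have counterparts in \cite{KP}. The first is a special case of Whyburn's extension theorem.

\begin{theorem}[\cite{Whyburn}]\label{T:whyburn}
Let $R$ be a closed rectangle, and let $B_1,B_2,\ldots\subseteq\inter(R)$ be pairwise disjoint closed squares whose diameters tend to $0$ and whose union is dense in $R$. Then every self-homeomorphism of $\partial R$ extends to a self-homeomorphism of $R\setminus\bigcup_i\inter(B_i)$.
\end{theorem}

For sequences $x,y$ of reals, write $x\,\Ec\,y$ if $x_n-y_n\to0$. Hjorth's turbulence theorem shows that $(\R^\N,\Ec)$ is not classifiable by countable structures \cite[Corollary 3.19 and Example 3.23]{Hjorth}. This relation has a Borel reduction to its restriction to $[0,1]^\N$, which gives the second result.

\begin{theorem}[see {\cite[Lemma 17]{KV}}]\label{T:c0}
$([0,1]^\N,\Ec)$ is not classifiable by countable structures.
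\end{theorem}

\section{The outline of the proof}

Borel reductions can be composed, so Theorem \ref{T:main} follows from Theorem \ref{T:c0} and the next proposition.

\begin{proposition}\label{P:reduction}
There is a Borel map $\rho\colon[0,1]^\N\to\cH(\cS)$ such that, for all $x,y\in[0,1]^\N$,
\[
x\,\Ec\,y\iff\rho(x)\conj\rho(y).
\]
\end{proposition}

\subsection{Two lemmas}
The first lemma lets us slide points along the axis of a stack without disturbing anything outside the stack.

\begin{lemma}\label{L:slide}
Let $R$ be a stack with axis $J$. Then $J\subseteq\cS$, and every self-homeomorphism $h$ of $J$ which fixes the endpoints extends to some $\varphi\in\cH(\cS)$ with $M(\varphi)\subseteq\inter(R)$.
\end{lemma}

The second lemma supplies the labels. Call $\mu\in\cH(\cS)$ an {\bf $n$-marker} if $\supp(\mu)$ is connected and $M(\mu)$ has exactly $n$ components. Every conjugate of an $n$-marker is an $n$-marker.

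\begin{lemma}\label{L:marker}
For every $n\in\N$ and every nonempty relatively open $V\subseteq\cS$, there is an $n$-marker whose support lies in $V$.
\end{lemma}

The lemmas are proved in Sections \ref{S:slide} and \ref{S:marker}. We first deduce Proposition \ref{P:reduction} from them.

\subsection{The Borel reduction}
For $n\in\N$ and $1\leq k\leq 3^n$, let
\[
Q_{n,k}:=\Big[\frac{2}{3^n},\frac{3}{3^n}\Big]\times\Big[\frac{k-1}{3^n},\frac{k}{3^n}\Big]
\quad\text{and}\quad
C_n:=Q_{n,1}\cup\dots\cup Q_{n,3^n}.
\]
The leftmost $3^{n-1}$ squares of the grid of mesh $3^{-(n-1)}$ are cells, and $C_n$ consists of their right thirds. Hence each $Q_{n,k}$ is a cell of level $n$. The columns $C_n$ are pairwise disjoint, and they accumulate only to the left side $L:=\{0\}\times[0,1]\subseteq\cS$; see Figure \ref{F:columns}.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=5.4]
\fill[black!12] (0,0) rectangle (1,1);
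\fill[black!55] (2/3,0) rectangle (1,1/3);
\fill[black!55] (2/9,6/9) rectangle (3/9,7/9);
\fill[black!55] (2/27,11/27) rectangle (3/27,12/27);
\fill[white] (1/3,1/3) rectangle (2/3,2/3);
\foreach \i in {0,1,2}{\foreach \j in {0,1,2}{
 \fill[white] ({(3*\i+1)/9},{(3*\j+1)/9}) rectangle ({(3*\i+2)/9},{(3*\j+2)/9});}}
\foreach \i in {0,...,8}{\foreach \j in {0,...,8}{
 \fill[white] ({(3*\i+1)/27},{(3*\j+1)/27}) rectangle ({(3*\i+2)/27},{(3*\j+2)/27});}}
\foreach \m/\n in {3/1,9/2,27/3}{
 \foreach \k in {1,...,\m}{\draw ({2/\m},{(\k-1)/\m}) rectangle ({3/\m},{\k/\m});}
 \node[below] at ({2.5/\m},0) {$C_{\n}$};}
\draw[very thick] (0,0) -- (0,1) node[midway,left] {$L$};
\end{tikzpicture}
\caption{The map $\rho(x)$ moves points in one cell of each column.}\label{F:columns}
\end{figure}

We begin by placing an $n$-marker in every cell of the $n$-th column. Fix $n$, and let $p_k$ be the midpoint of the axis of $Q_{n,k}$. For $k<3^n$, Lemma \ref{L:slide} gives $\tau_k\in\cH(\cS)$ which is supported in the stack $Q_{n,k}\cup Q_{n,k+1}$ and sends $p_k$ to $p_{k+1}$. Let $\gamma_k:=\tau_{k-1}\cdots\tau_1$, with $\gamma_1$ the identity. Since $\gamma_k(p_1)=p_k$, the set
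\[
V:=\bigcap_{k=1}^{3^n}\gamma_k^{-1}\big(\cS\cap\inter(Q_{n,k})\big)
\]
is an open neighborhood of $p_1$ in $\cS$. Use Lemma \ref{L:marker} to choose an $n$-marker $\mu$ supported in $V$, and put $\mu_{n,k}:=\gamma_k\mu\gamma_k^{-1}$. Then:
\begin{enumerate}
\item[(a)] $\mu_{n,k}$ is an $n$-marker supported in $Q_{n,k}$;
\item[(b)] for $k\leq \ell$, the markers $\mu_{n,k}$ and $\mu_{n,\ell}$ are conjugate by a homeomorphism supported in $Q_{n,k}\cup\dots\cup Q_{n,\ell}$, namely $\gamma_\ell\gamma_k^{-1}=\tau_{\ell-1}\cdots\tau_k$.
\end{enumerate}

Now enumerate the rationals in $[0,1]$ as $q_1,q_2,\ldots$. For $x\in[0,1]^\N$, let
\[
\bar x:=(q_1,x_1,q_2,x_2,\ldots),
\]
and let $k_n(x)$ be the least $k\geq1$ with $\bar x_n\leq k/3^n$. Thus the cell $Q_{n,k_n(x)}$ contains points at height $\bar x_n$. By (a), we may define
\[
\rho(x):=\prod_n\mu_{n,k_n(x)}.
\]
The product of the first $N$ factors is a Borel function of $x$ with finitely many values, and it converges to $\rho(x)$ in $\cH(\cS)$ as $N\to\infty$. Hence $\rho$ is Borel. The next two claims show that it is a reduction.

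\begin{claim}
If $x\,\Ec\,y$, then $\rho(x)\conj\rho(y)$.
\end{claim}

\begin{proof}
By (b), there is $\sigma_n\in\cH(\cS)$ with $\sigma_n\,\mu_{n,k_n(x)}\,\sigma_n^{-1}=\mu_{n,k_n(y)}$ whose support lies in a rectangle inside $C_n$ of width $3^{-n}$ and height at most $|\bar x_n-\bar y_n|+2\cdot3^{-n}$. The diameters of these rectangles tend to $0$, so $\sigma:=\prod_n\sigma_n$ is a homeomorphism. The equation $\sigma\rho(x)\sigma^{-1}=\rho(y)$ holds on each $\cS\cap C_n$, and outside the columns all three maps are the identity.
\end{proof}

\begin{claim}
If $\rho(x)\conj\rho(y)$, then $x\,\Ec\,y$.
\end{claim}

\begin{proof}
Let $A_n(x):=\supp(\mu_{n,k_n(x)})\subseteq C_n$. The support of $\rho(x)$ is the union of the sets $A_n(x)$ and a subset of $L$. Each $A_n(x)$ is connected and clopen in $\supp(\rho(x))$, so it is a component of $\supp(\rho(x))$. All other components lie in $L$, which $\rho(x)$ fixes pointwise. By (a), it follows that
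\begin{center}
\emph{$A_n(x)$ is the only component of $\supp(\rho(x))$ which contains\\ exactly $n$ components of $M(\rho(x))$.}
\end{center}
The same holds for $y$. So if $\sigma\in\cH(\cS)$ satisfies $\sigma\rho(x)\sigma^{-1}=\rho(y)$, then $\sigma(A_n(x))=A_n(y)$ for every $n$.

Pick $z_n\in A_n(x)$. Then $z_n\in Q_{n,k_n(x)}$ is within $4\cdot3^{-n}$ of $(0,\bar x_n)$, and $\sigma(z_n)\in Q_{n,k_n(y)}$ is within $4\cdot 3^{-n}$ of $(0,\bar y_n)$. As $\sigma$ is uniformly continuous,
\begin{equation}\label{E:limit}
\big|\sigma(0,\bar x_n)-(0,\bar y_n)\big|\to0.
\end{equation}
Along the odd indices, \eqref{E:limit} says that $|\sigma(0,q_n)-(0,q_n)|\to0$. Every point of $[0,1]$ is the limit of a subsequence of $(q_n)$, so $\sigma$ fixes $L$ pointwise. Along the even indices, \eqref{E:limit} now says that $|x_n-y_n|\to0$.
\end{proof}

This proves Proposition \ref{P:reduction} and Theorem \ref{T:main}, subject to the two lemmas.

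\section{Proof of Lemma \ref{L:slide}}\label{S:slide}

\begin{proof}
Every hole projects to an interval of the form $[(3j+1)/3^m,(3j+2)/3^m]$ on the horizontal axis, and each number in this interval has a ternary expansion with $m$-th digit $1$. The only ternary expansion of $1/4$ is $0.0202\ldots$, so no hole meets $\{1/4\}\times[0,1]$.

The set $\cS\cap R$ is obtained from $R$ by removing the interiors of the holes which lie inside the cells making up $R$. These holes miss $\partial R$. By self-similarity and the previous paragraph they also miss $J$, so $J\subseteq\cS$. The segment $J$ cuts $R$ into two closed rectangles $R_0$ and $R_1$, and each of these holes lies in the interior of one of them. Hence Theorem \ref{T:whyburn} applies to $\cS\cap R_i$ for $i=0,1$. It gives a self-homeomorphism $\varphi_i$ of $\cS\cap R_i$ which equals $h$ on $J$ and is the identity on the other three sides of $R_i$. The maps $\varphi_0$ and $\varphi_1$ and the identity of $\cS\setminus\inter(R)$ have closed domains and agree on the overlaps. Their union is the required $\varphi$.
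\end{proof}

\section{Proof of Lemma \ref{L:marker}}\label{S:marker}

\begin{proof}
Choose a cell $Q$ with $\cS\cap Q\subseteq V$. Among the smaller cells along the left side of $Q$, choose $n$ consecutive ones $Q_1,\dots,Q_n$ of the same level. Their axes $J_1,\dots,J_n$ fit together into one segment. Write $J_i^\circ$ for $J_i$ without its endpoints.

By Lemma \ref{L:slide}, there is $\psi_i\in\cH(\cS)$ with $M(\psi_i)\subseteq\inter(Q_i)$ which maps $J_i^\circ$ onto itself and moves every point of $J_i^\circ$. Let $W_i$ be the component of $M(\psi_i)$ containing $J_i^\circ$. It is open in $\cS$, because $\cS$ is locally connected. The map $\psi_i$ permutes the components of $M(\psi_i)$ and preserves $J_i^\circ$, so $\psi_i(W_i)=W_i$. Since $W_i$ is closed in $M(\psi_i)$, every point of $\overline{W_i}\setminus W_i$ is fixed by $\psi_i$. Therefore the map $\mu_i$ which equals $\psi_i$ on $\overline{W_i}$ and the identity on $\cS\setminus W_i$ is a homeomorphism, and $M(\mu_i)=W_i$.

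Let $\mu:=\mu_1\cdots\mu_n$. The sets $W_i\subseteq\inter(Q_i)$ are pairwise disjoint, nonempty, open and connected, so $M(\mu)=W_1\cup\dots\cup W_n$ has exactly $n$ components. Each $\overline{W_i}$ is connected and contains $J_i$, and consecutive axes share an endpoint. Hence $\supp(\mu)=\overline{W_1}\cup\dots\cup\overline{W_n}$ is connected. It lies in $\cS\cap Q\subseteq V$.
\end{proof}

\end{document}
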